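\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}(\partial\Omega)}
\newcommand{\Sing}{\mathrm{Sing}(\partial\Omega)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[A short proof of the regularity of optimal sets]{A short proof of the regularity of optimal sets\\ for integral shape functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

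\begin{abstract}
We give a short proof of the theorem of Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov on the sets $\Omega$ minimizing $\int_\Omega(-gu+Q)\,dx$, where $-\Delta u=f$ in $\Omega$ with Dirichlet boundary conditions: the free boundary is regular outside a closed set of codimension at least five. By polarization, the functional is a difference of two Dirichlet energies plus a volume term. We use the Alt-Caffarelli-Friedman formula and the intermediate value theorem to choose this decomposition, at each boundary point, so that the second energy is negligible at small scales. Every blow-up limit is then a minimizer of the one-phase Bernoulli functional, and the classical scalar theory applies. The proof uses no shape derivatives, no theory of stable solutions, no Boundary Harnack Principle and no regularity theory for free boundary systems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
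\tableofcontents

\section{Introduction}\label{s:intro}

We consider the shape optimization problem
\begin{equation}\label{e:problem}
\min\big\{\FF(A)\ :\ A\subset D,\ A\text{ open}\big\},\qquad \FF(A):=\int_A\big(-g\,u_A+Q\big)\,dx,
\end{equation}
where $D\subset\R^d$ is a bounded open set and the state function $u_A\in H^1_0(A)$ solves $-\Delta u_A=f$ in $A$. When $f$ and $g$ are proportional, \eqref{e:problem} is a form of the one-phase Bernoulli problem of Alt and Caffarelli \cite{AC}. In general, $\FF(A)$ is not given by the minimum of an energy over $H^1_0(A)$, so a local modification of the state function does not produce a competitor. The regularity of the optimal sets in this case was established by Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov \cite{BMMTV}. Our purpose is to give a simpler proof of their result, which we state in their terminology.

\begin{definition}\label{d:regular}
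A set $\Omega\subset D$ is \emph{$(k,\alpha,N)$-regular in $D$} if $\partial\Omega\cap D$ splits into a relatively open part $\Reg$ and its complement $\Sing$, in such a way that:
\begin{itemize}
\item $\Reg$ is locally the graph of a $C^{k,\alpha}$ function;
\item $\Sing$ is empty if $d<N$, and has Hausdorff dimension at most $d-N$ if $d\ge N$.
\end{itemize}
If the graphs are $C^\infty$, the set $\Omega$ is called \emph{$(\infty,N)$-regular in $D$}.
\end{definition}

We denote by $d^\ast$ the smallest dimension in which the Alt-Caffarelli functional has a $1$-homogeneous minimizer with singular free boundary. By \cite{CJK,JS}, we have $d^\ast\ge5$. An optimal set $\Omega$ is always identified with its representative $\{u_\Omega>0\}$; see Remark \ref{r:representative}.

\begin{theo}\label{t:main}
Let $d\ge2$, let $D\subset\R^d$ be bounded and open, and let $f,g,Q:D\to\R$ satisfy:
\begin{enumerate}[\rm(a)]
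\item $f,g\in L^\infty(D)\cap C(D)$;
\item $0\le C_1g\le f\le C_2g$ in $D$, for some constants $0<C_1\le C_2$;
\item $Q\in C^{0,\sigma}_{loc}(D)$ for some $\sigma\in(0,1)$, and $0<c_Q\le Q\le C_Q$ in $D$.
\end{enumerate}
Then, for some $\alpha\in(0,1)$, all solutions $\Omega$ to \eqref{e:problem} are $(1,\alpha,d^\ast)$-regular, and hence $(1,\alpha,5)$-regular, in $D$. If $f,g,Q\in C^\infty(D)$, they are $(\infty,d^\ast)$-regular, and hence $(\infty,5)$-regular, in $D$.
\end{theo}
\begin{proof}
The exponent $\alpha$ and the relatively open $C^{1,\alpha}$ part $\Reg$ are defined in Section \ref{sub:viscosity}. The remaining part is estimated in Theorem \ref{t:dimension}, and the $C^\infty$ regularity is Proposition \ref{p:smooth}.
\end{proof}

\begin{remark}[On the assumptions and the critical dimension]
Theorem \ref{t:main} contains \cite[Theorem 1.2]{BMMTV}, where $f,g,Q$ are of class $C^2$. The refined form of that theorem involves the critical dimension for stable solutions, which is at most $d^\ast$ because minimizers are stable. It is known that $d^\ast\le7$ \cite{DJ}, and according to the recent preprint \cite{OAI} one has $d^\ast=7$. We use neither fact.
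\end{remark}

\begin{remark}[On the choice of the representative]\label{r:representative}
Removing a point from an optimal set gives another optimal set, with an isolated boundary point. So any regularity statement requires a normalization. We show in Proposition \ref{p:basic} that, for every solution $\Omega$, the set $\{u_\Omega>0\}$ is open, contains $\Omega$, and differs from it by a set of zero capacity. The normalization $\Omega=\{u_\Omega>0\}$ is implicit in \cite{BMMTV}, where $u_\Omega$ is taken to vanish at every point of $\partial\Omega\cap D$.
\end{remark}

\subsection{Adjoint state and polarization}
For $h\in L^\infty(D)$ and an open set $A\subset D$, let $R_Ah\in H^1_0(A)$ be the solution to $-\Delta(R_Ah)=h$ in $A$, and let
$$E_h(\phi):=\int_D\big(|\nabla\phi|^2-2h\phi\big)\,dx,\qquad \EE_h(A):=\min_{H^1_0(A)}E_h=E_h(R_Ah)=-\int_Dh\,R_Ah\,dx.$$
The operator $R_A$ is symmetric. Hence, for every constant $\lambda>0$,
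\begin{equation}\label{e:polarization}
\lambda\FF(A)=\EE_a(A)-\EE_b(A)+\lambda\int_AQ\,dx,\qquad a:=\frac{f+\lambda g}2,\quad b:=\frac{f-\lambda g}2.
\end{equation}
Without the term $\EE_b$, this would be a one-phase Bernoulli functional. Let $\Omega$ be optimal, with state $u:=R_\Omega f$ and adjoint state $v:=R_\Omega g$. The proof rests on two observations.
\begin{itemize}
\item Changing $\Omega$ in a ball $B_r$ centered on $\partial\Omega$ lowers $\EE_b$ by at most $C\int_{B_{2r}}|\nabla(u-\lambda v)|^2\,dx+Cr^{d+2}$.
\item For a suitable $\lambda$, this quantity is $O(r^{d+2\beta})$ with $\beta>0$. Indeed, since the complement of $\Omega$ has positive density, the Alt-Caffarelli-Friedman product of $(u-\lambda v)_+$ and $(u-\lambda v)_-$ decays like a power of $r$, for \emph{every} $\lambda$. Choosing $\lambda$ so that the two factors are equal makes both of them small.
\end{itemize}
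It follows that the blow-up limits of $u$ are one-phase minimizers, and that $u$ solves a scalar one-phase problem with a H\"older continuous boundary datum.

\subsection{Relation to earlier work}
The only earlier proof we know of is the one in \cite{BMMTV}. It computes the first and second variations of $\FF$ along vector fields, performs three consecutive blow-ups with the help of the Boundary Harnack Principle of \cite{MTV-BH}, and develops a theory of stable solutions of the one-phase problem. It also relies on the epsilon-regularity theorem for systems of \cite{MTV-flat} and on a higher order Boundary Harnack Principle. The same program is followed in \cite{MaTV} for problems with a measure constraint. None of these steps is needed here. Apart from textbook material, we use only the Friedland-Hayman inequality (Theorem \ref{t:FH}) and two standard results on the scalar one-phase problem (Theorems \ref{t:minimizers} and \ref{t:desilva}). The earlier proof also depends on that inequality, through \cite{MTV-BH}, and on \cite{W,CJK,JS,DeS}.

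Several ideas are borrowed. Lemma \ref{l:one-sided} is from \cite{BMMTV}, and we reprove it. The rest of Section \ref{s:basic} and the passage to the limit in Proposition \ref{p:blow-up} are variants of arguments in \cite{AC,V}. The computation in Lemma \ref{l:ACF} is that of Alt, Caffarelli and Friedman \cite{ACF}. Its improvement under a density condition is due to Aguilera, Caffarelli and Spruck \cite{ACS}, and is used in \cite{ACS,MTV-BH} to build Harnack chains. Proving that two harmonic functions are proportional by studying the positive and negative parts of a linear combination is a familiar device in potential theory. The reduction of a system to a scalar problem with H\"older datum appears in \cite{ACS,CSY,MTeV}, where it is obtained from the Boundary Harnack Principle. The hodograph method is that of \cite{KN}; see \cite{KL} for its use in Bernoulli systems. Our contribution is to combine \eqref{e:polarization} with the balancing choice of $\lambda$, which gives minimality of the blow-up limits from an $L^2$ estimate alone.

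\subsection{Plan of the paper}
Section \ref{s:basic} contains the basic estimates on $u$ and $v$. The two observations above are proved in Sections \ref{s:proportional} and \ref{s:blow-up}. In Sections \ref{s:reg} and \ref{s:sing} we apply the scalar theory to the regular and to the singular part.

\subsection{Notations}
From now on, the assumptions of Theorem \ref{t:main} hold, $\Omega$ solves \eqref{e:problem}, $u=R_\Omega f$ and $v=R_\Omega g$. By the maximum principle,
\begin{equation}\label{e:comparable}
0\le C_1v\le u\le C_2v.
\end{equation}
The positive constants $c,C,\kappa,\eps_0,\beta$ depend only on $d$, $\|f\|_{L^\infty}$, $\|g\|_{L^\infty}$, $C_1$, $C_2$, $c_Q$ and $C_Q$. A statement about $B_r(x)$ holds \emph{for small $r$} if it holds for $0<r\le r_0$, where $r_0\le1$ depends only on these quantities and on a lower bound for $\mathrm{dist}(x,\partial D)$. We omit the center of a ball when it is clear. We write $\omega_d=|B_1|$, $w_\pm=\max\{\pm w,0\}$ and
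$$w_{x_0,r}(x):=\frac{w(x_0+rx)}{r},\qquad \delta(x,r):=\frac{|B_r(x)\setminus\Omega|}{|B_r|}.$$
Functions in $H^1_0(A)$ are extended by zero. We recall that, for $A$ open, a function in $H^1(\R^d)$ belongs to $H^1_0(A)$ if and only if its quasi-continuous representative vanishes quasi-everywhere outside $A$ (see \cite[Chapter 3]{HP}).

\section{Growth and density estimates for the state functions}\label{s:basic}

\begin{lemma}[One-sided minimality]\label{l:one-sided}
Let $A\subset D$ be open and $\phi\in H^1_0(A)$. Then
\begin{align}
E_f(u)-E_f(\phi)&\le C_2C_Q|A\setminus\Omega|&&\text{if }A\supset\Omega,\label{e:out}\\
E_f(\phi)-E_f(u)&\ge C_1c_Q|\Omega\setminus A|&&\text{if }A\subset\Omega.\label{e:in}
\end{align}
\end{lemma}
\begin{proof}
It suffices to take $\phi=u_A$. If $A\supset\Omega$, then $u_A\ge u$, and (b) and the optimality of $\Omega$ give
$$E_f(u)-E_f(u_A)=\int_Df(u_A-u)\,dx\le C_2\int_Dg(u_A-u)\,dx\le C_2\int_{A\setminus\Omega}Q\,dx.$$
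If $A\subset\Omega$, then $u_A\le u$ and, in the same way, $\int_Df(u-u_A)\ge C_1\int_Dg(u-u_A)\ge C_1\int_{\Omega\setminus A}Q$.
\end{proof}

\begin{prop}\label{p:basic}
The function $u$ is continuous in $D$. The set $\{u>0\}$ contains $\Omega$ and differs from it by a set of zero capacity; in particular, it is optimal and has the same state functions. After replacing $\Omega$ by $\{u>0\}$, the following holds for small $r$.
\begin{enumerate}[\rm(i)]
\item If $x\in\overline\Omega\cap D$, then $\sup_{B_r(x)}u\ge\kappa r$.
\item If $x_0\in\partial\Omega\cap D$, then $u$ and $v$ vanish at $x_0$ and are $C$-Lipschitz in $B_r(x_0)$.
\item If $x_0\in\partial\Omega\cap D$, then $\delta(x_0,r)\ge\eps_0$ and $\fint_{B_r(x_0)}|\nabla v|^2\,dx\ge c$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1. Continuity.} Test the equation of $u$ with $\varphi\min\{u/t,1\}$, where $0\le\varphi\in C^\infty_c(D)$, and let $t\downarrow0$. This shows that $\mu:=\Delta u+f$ is a non-negative measure in $D$. Let $\eta\in C^\infty_c(B_{2r}(x))$ be a standard cut-off equal to $1$ on $B_r(x)$. By \eqref{e:out} with $A=\Omega\cup B_{2r}(x)$ and $\phi=u+t\eta$,
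$$2t\,\mu(B_r(x))\le Ct^2r^{d-2}+Cr^d\delta(x,2r)\quad\text{for every }t>0.$$
Optimizing in $t$, we get $\mu(B_r(x))\le Cr^{d-1}\sqrt{\delta(x,2r)}$. Thus, in the formula
$$\fint_{\partial B_r(x)}u-\fint_{\partial B_s(x)}u=\int_s^r\frac{\Delta u(B_t(x))}{d\omega_dt^{d-1}}\,dt,$$
the integrand lies between $-Ct$ and $C\sqrt{\delta(x,2t)}\le C$. So the means of $u$ on spheres, and hence on balls, converge locally uniformly in $x$ as the radius tends to zero. The limit is a continuous representative of $u$, and
\begin{equation}\label{e:mean}
-Cr^2\le\fint_{B_r(x)}u\,dy-u(x)\le C\int_0^r\sqrt{\delta(x,2t)}\,dt\le Cr.
\end{equation}

\noindent\textbf{Step 2. Non-degeneracy.} Fix $x\in D$ and set $m(r):=r^{-1}\sup_{B_r(x)}u$. Let $\eta\in C^\infty_c(B_r)$ be a standard cut-off equal to $1$ near $\overline B_{r/2}$. By \eqref{e:in} with $A=\Omega\setminus\overline B_{r/2}$ and $\phi=(1-\eta)u$, and by the equation of $u$,
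\begin{equation}\label{e:volume}
c|\Omega\cap B_{r/2}|\le\int_D|\nabla(\eta u)|^2\,dy=\int_D\big(u^2|\nabla\eta|^2+f\eta^2u\big)\,dy\le Cr^dm(r)\big(m(r)+r\big).
\end{equation}
The first inequality in \eqref{e:mean} gives $\sup_{B_{r/4}}u\le Cr^{1-d}m(r)|\Omega\cap B_{r/2}|+Cr^2$. Therefore
$$m(r/4)\le Cm(r)^2\big(m(r)+r\big)+Cr.$$
Fix $\kappa$ with $4C\kappa^2\le1$, and let $r\le\min\{\kappa,\kappa/(2C)\}$ be small. Then $m(r)\le\kappa$ implies $m(r/4)\le\kappa$ and, by iteration, $u(x)=0$. So $m(r)>\kappa$ whenever $u(x)>0$. By continuity, $m(r)\ge\kappa$ for $x$ in the closure of $\{u>0\}$.

If $u$ vanished at a point of $\Omega$, it would vanish in a ball contained in $\Omega$ by the strong maximum principle, contradicting \eqref{e:volume}. Thus $\Omega\subset\{u>0\}$. The difference has zero capacity because $u\in H^1_0(\Omega)$, so the two sets agree almost everywhere and have the same space $H^1_0$. From now on $\Omega=\{u>0\}$, and (i) is proved.\smallskip

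\noindent\textbf{Step 3. Lipschitz continuity.} Let $y\in\Omega\cap B_r(x_0)$, let $z$ be a nearest point of $\partial\Omega$, and let $\rho:=|y-z|\le r$. Since $u(z)=0$, \eqref{e:mean} gives
$$\sup_{B_\rho(y)}u\le3^d\fint_{B_{3\rho}(z)}u\,dx+C\rho^2\le C\rho.$$
By \eqref{e:comparable}, $v$ satisfies a bound of the same form. The interior gradient estimate in $B_\rho(y)$ yields $|\nabla u(y)|+|\nabla v(y)|\le C$. Both gradients vanish almost everywhere outside $\Omega$, so (ii) follows.\smallskip

\noindent\textbf{Step 4. Density.} By (i) and \eqref{e:mean}, we have $\kappa r/2\le 2^d\fint_{B_r(x_0)}u+Cr^2$, so $\fint_{B_r(x_0)}u\ge cr$ for small $r$. We now use the upper bound in \eqref{e:mean} at $x_0$, splitting the integral at $t=\tau r$ with $\tau\in(0,1)$. This gives
$$c\le C\tau+C\tau^{-d/2}\sqrt{\delta(x_0,2r)}.$$
Taking $\tau$ small, we get the first claim in (iii). The second follows from the Poincar\'e inequality, since $v$ vanishes on a fixed fraction of $B_r(x_0)$ and $\fint_{B_r(x_0)}v\ge cr$ by \eqref{e:comparable}.
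\end{proof}

\section{Proportionality of the state functions at boundary points}\label{s:proportional}

\subsection{Decay of the Alt-Caffarelli-Friedman product}
We use the following eigenvalue bound from \cite{FH}, which is recalled in this form in the proof of \cite[Lemma 5.1]{ACF}.

\begin{theo}[Friedland-Hayman]\label{t:FH}
Let $S\subset\partial B_1$ be open, with $s:=\HH^{d-1}(S)/\HH^{d-1}(\partial B_1)\in(0,1)$. Write the first Dirichlet eigenvalue of $S$ as $\gamma_S(\gamma_S+d-2)$, with $\gamma_S\ge0$. Then $\gamma_S\ge2(1-s)$ if $s\ge\frac14$, and $\gamma_S\ge\frac32+\frac12\log\frac1{4s}$ if $s\le\frac14$.
\end{theo}

Since $\log\frac1{4s}\ge1-4s$, we have $\gamma_S\ge2(1-s)$ in both cases. Thus, for every Lipschitz function $w\ge0$ on $\partial B_r$, the tangential gradient satisfies
\begin{equation}\label{e:FH}
\int_{\partial B_r}|\nabla_\tau w|^2\ge\frac{\gamma(\gamma+d-2)}{r^2}\int_{\partial B_r}w^2,\qquad\text{where}\quad\gamma:=2\,\frac{\HH^{d-1}(\partial B_r\cap\{w=0\})}{\HH^{d-1}(\partial B_r)}.
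\end{equation}

\begin{lemma}\label{l:ACF}
Let $x_0\in\partial\Omega\cap D$ and $\beta:=\eps_0/8$. For $\ell\in[C_1,C_2]$ and $r\le r_0$, set
$$I_\pm(r,\ell):=\int_{B_r(x_0)}\frac{|\nabla(u-\ell v)_\pm|^2}{|x-x_0|^{d-2}}\,dx.$$
Then $\Phi(r):=r^{-4}I_+(r,\ell)I_-(r,\ell)\le C(r/r_0)^{4\beta}$.
\end{lemma}
\begin{proof}
Let $x_0=0$ and $w_\pm:=(u-\ell v)_\pm$. By Proposition \ref{p:basic}\,(ii), we have $w_\pm\le C|x|$ and $I_\pm\le Cr^2$. Testing the equation of $u-\ell v$ with $\varphi w_\pm\in H^1_0(\Omega)$, where $\varphi\in C^\infty_c(B_{r_0})$, we get
$$\tfrac12\Delta(w_\pm^2)=|\nabla w_\pm|^2\mp(f-\ell g)w_\pm\quad\text{in }B_{r_0}.$$
The right-hand side is bounded, so $w_\pm^2\in C^1\cap H^2_{loc}$. We multiply by $|x|^{2-d}$, apply Green's formula in $B_r\setminus B_\rho$, and let $\rho\to0$. The terms on $\partial B_\rho$ are $O(\rho^2)$. Hence, for almost every $r$,
$$I_\pm\le r^{2-d}\int_{\partial B_r}\Big(w_\pm\partial_rw_\pm+\frac{d-2}{2r}w_\pm^2\Big)+Cr^3.$$
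Let $\gamma_\pm=\gamma_\pm(r)\in[0,2]$ be the number associated to $w_\pm$ in \eqref{e:FH}. By \eqref{e:FH} and the inequality $(\partial_rw)^2+\gamma^2r^{-2}w^2\ge2\gamma r^{-1}w\,\partial_rw$,
$$r\,\partial_rI_\pm=r^{3-d}\int_{\partial B_r}|\nabla w_\pm|^2\ge2\gamma_\pm r^{2-d}\int_{\partial B_r}\Big(w_\pm\partial_rw_\pm+\frac{d-2}{2r}w_\pm^2\Big)\ge2\gamma_\pm I_\pm-Cr^3.$$
Set $\theta(r):=\HH^{d-1}(\partial B_r\setminus\Omega)/\HH^{d-1}(\partial B_r)$. At least one of the functions $w_\pm$ vanishes at each point, and both vanish outside $\Omega$. So $\gamma_++\gamma_-\ge2+2\theta$, and
$$r\Phi'\ge(2\gamma_++2\gamma_--4)\Phi-Cr\ge4\theta\Phi-Cr.$$
With this last constant $C$, the function $\Psi:=\Phi+2Cr$ satisfies $r\Psi'\ge4\theta\Phi+Cr\ge\frac\theta2\Psi$. Moreover, $\delta(t):=\delta(0,t)$ satisfies $\theta=\delta+\frac td\delta'$. By Proposition \ref{p:basic}\,(iii), we conclude that
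$$\log\frac{\Psi(r_0)}{\Psi(r)}\ge\frac12\int_r^{r_0}\frac{\theta(t)}t\,dt\ge\frac{\eps_0}2\log\frac{r_0}r-\frac1{2d}.$$
Since $\Psi(r_0)\le C$, the lemma follows.
\end{proof}

\subsection{Choice of the proportionality factor}

\begin{prop}\label{p:lambda}
There is a locally $\beta$-H\"older function $\lambda:\partial\Omega\cap D\to[C_1,C_2]$ such that
\begin{equation}\label{e:lambda}
\fint_{B_r(x_0)}\big|\nabla u-\lambda(x_0)\nabla v\big|^2\,dx\le C(r/r_0)^{2\beta}\quad\text{for all }x_0\in\partial\Omega\cap D\text{ and }r\le r_0.
\end{equation}
\end{prop}
\begin{proof}
Fix $x_0$ and $r$. The maps $\ell\mapsto(u-\ell v)_\pm$ are continuous with values in $H^1$, and their gradients are uniformly bounded in $B_r(x_0)$. So $I_\pm(r,\ell)$ are continuous in $\ell$. By \eqref{e:comparable}, $I_-(r,C_1)=0$ and $I_+(r,C_2)=0$. Hence there is $\ell=\ell(x_0,r)\in[C_1,C_2]$ with $I_+(r,\ell)=I_-(r,\ell)$. For this value, Lemma \ref{l:ACF} gives
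\begin{equation}\label{e:balanced}
\fint_{B_r(x_0)}\big|\nabla u-\ell(x_0,r)\nabla v\big|^2\,dx\le\frac{I_++I_-}{\omega_dr^2}=\frac{2\sqrt{\Phi(r)}}{\omega_d}\le C(r/r_0)^{2\beta}.
\end{equation}
Let $x,y\in\partial\Omega$ lie in a fixed compact subset of $D$, with $|x-y|\le r\le r_0/2$. Then $B_r(y)\subset B_{2r}(x)$, and $\fint_{B_r(y)}|\nabla v|^2\ge c$ by Proposition \ref{p:basic}\,(iii). Applying \eqref{e:balanced} in both balls, we obtain
$$|\ell(x,2r)-\ell(y,r)|\le C(r/r_0)^\beta.$$
Take $y=x$ and sum over dyadic radii. We find that $\lambda(x):=\lim_j\ell(x,2^{-j})$ exists, and that $|\lambda(x)-\ell(x,r)|\le C(r/r_0)^\beta$ for dyadic $r\le r_0$. This gives \eqref{e:lambda} for dyadic radii, and hence for all radii. Taking instead a dyadic $r$ comparable to $|x-y|$, we get $|\lambda(x)-\lambda(y)|\le C(|x-y|/r_0)^\beta$.
\end{proof}

\section{Minimality of the blow-up limits}\label{s:blow-up}

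For a constant $\Lambda>0$ and a ball $B$, the Alt-Caffarelli functional is
$$\GG_\Lambda(w,B):=\int_B|\nabla w|^2\,dx+\Lambda\,|\{w>0\}\cap B|.$$
A non-negative function $w\in H^1_{loc}(\R^d)$ is a \emph{global minimizer} of $\GG_\Lambda$ if $\GG_\Lambda(w,B_R)\le\GG_\Lambda(\phi,B_R)$ for all $R>0$ and all $\phi\ge0$ with $\phi-w\in H^1_0(B_R)$. For $x_0\in\partial\Omega\cap D$, we set
$$\Lambda(x_0):=\lambda(x_0)Q(x_0).$$

\begin{lemma}[Almost-minimality at boundary points]\label{l:almost}
Let $x_0\in\partial\Omega\cap D$, $\Lambda:=\Lambda(x_0)$ and $p:=\frac12(u+\lambda(x_0)v)$. Then, as $r\to0$,
$$\GG_\Lambda(p,B_r(x_0))\le\GG_\Lambda(\phi,B_r(x_0))+o(r^d),$$
uniformly over all $\phi\ge0$ with $\phi-p\in H^1_0(B_r(x_0))$.
\end{lemma}
\begin{proof}
Let $x_0=0$ and $\lambda:=\lambda(0)$, and let $a,b$ be as in \eqref{e:polarization}. Then $p=R_\Omega a$ and $\{p>0\}=\Omega$. We set $q:=R_\Omega b=\frac12(u-\lambda v)$.\smallskip

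\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{e:error}
\EE_b(\Omega)-\EE_b(\Omega\cup B_r)\le C\int_{B_{2r}}|\nabla q|^2\,dx+Cr^{d+2}.
\end{equation}
Let $z:=R_{\Omega\cup B_r}b-q\in H^1_0(\Omega\cup B_r)$, and let $\eta\in C^\infty_c(B_{2r})$ be a standard cut-off equal to $1$ on $B_r$. Then $(1-\eta)z\in H^1_0(\Omega)$ is a test function for the equation of $q$. So the left-hand side of \eqref{e:error} equals
\begin{align*}
E_b(q)-E_b(q+z)&=2\int_D\big(bz-\nabla q\cdot\nabla z\big)\,dx-\|\nabla z\|_{L^2(D)}^2\\
&=2\int_{B_{2r}}\big(b\,\eta z-\nabla q\cdot\nabla(\eta z)\big)\,dx-\|\nabla z\|_{L^2(D)}^2.
\end{align*}
Fix $N\ge2$ with $\eps_0N^d\ge2$. The function $z$ vanishes on $B_{Nr}\setminus(\Omega\cup B_r)$, which has measure at least $|B_r|$ by Proposition \ref{p:basic}\,(iii). By the Poincar\'e inequality in $B_{Nr}$, we have $\|z\|_{L^2(B_{2r})}\le Cr\|\nabla z\|_{L^2(D)}$. Therefore
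$$E_b(q)-E_b(q+z)\le C\big(r^{1+d/2}+\|\nabla q\|_{L^2(B_{2r})}\big)\|\nabla z\|_{L^2(D)}-\|\nabla z\|^2_{L^2(D)},$$
and \eqref{e:error} follows from Young's inequality. By \eqref{e:lambda}, its right-hand side is $o(r^d)$.\smallskip

\noindent\textbf{Step 2.} We take $\phi$ quasi-continuous and extend it by $p$ outside $B_r$. Let $A$ be any open set with $\{\phi>0\}\subset A\subset\Omega\cup B_r$. Then $\phi\in H^1_0(A)$, so $\EE_a(A)\le E_a(\phi)$. Moreover, $\EE_b(A)\ge\EE_b(\Omega\cup B_r)$. By \eqref{e:polarization}, the inequality $\FF(\Omega)\le\FF(A)$ implies
$$E_a(p)+\lambda\int_{\{p>0\}}Q\,dx\le E_a(\phi)+\lambda\int_AQ\,dx+\EE_b(\Omega)-\EE_b(\Omega\cup B_r).$$
By the outer regularity of the Lebesgue measure, we may replace $A$ by $\{\phi>0\}$ in this inequality. The contributions of $p$ and $\phi$ outside $B_r$ then cancel, and Step 1 gives
$$\GG_\Lambda(p,B_r)\le\GG_\Lambda(\phi,B_r)+2\int_{B_r}a(p-\phi)\,dx+\lambda\int_{B_r}|Q-Q(0)|\,dx+o(r^d).$$
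Since $a(p-\phi)\le ap\le Cr$ in $B_r$ and $Q$ is continuous, the proof is complete.
\end{proof}

By Proposition \ref{p:basic}\,(ii), every sequence $r_k\to0$ has a subsequence along which $u_{x_0,r_k}$ converges locally uniformly in $\R^d$. We call the limit a \emph{blow-up limit} of $u$ at $x_0$.

\begin{prop}\label{p:blow-up}
Every blow-up limit $u_0$ of $u$ at $x_0\in\partial\Omega\cap D$ is a global minimizer of $\GG_{\Lambda(x_0)}$, and $0\in\partial\{u_0>0\}$.
\end{prop}
\begin{proof}
The second claim follows from Proposition \ref{p:basic}\,(i). Let $p$ and $\Lambda$ be as in Lemma \ref{l:almost}, and let $p_k:=p_{x_0,r_k}$. The functions $u_{x_0,r_k}-p_k$ are uniformly Lipschitz and vanish at the origin, and their gradients tend to zero in $L^2_{loc}$ by \eqref{e:lambda}. Thus $\zeta_k:=p_k-u_0$ tends to zero locally uniformly and weakly in $H^1_{loc}$.

Let $\phi\ge0$ with $\phi-u_0\in H^1_0(B_R)$, and let $\eta\in C^\infty_c(B_R)$ with $0\le\eta\le1$. The function $\phi_k:=(\phi+(1-\eta)\zeta_k)_+$ equals $p_k$ on $\partial B_R$. By Lemma \ref{l:almost}, $\GG_\Lambda(p_k,B_R)\le\GG_\Lambda(\phi_k,B_R)+o(1)$. Expanding the squares and using $(1-\eta)^2|\nabla\zeta_k|^2\le|\nabla\zeta_k|^2$, we get
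$$\int_{B_R}\big(|\nabla\phi_k|^2-|\nabla p_k|^2\big)\,dx\le\int_{B_R}\big(|\nabla\phi|^2-|\nabla u_0|^2\big)\,dx+o(1).$$
Moreover, $\{\phi_k>0\}\subset\{\phi>0\}\cup\{\eta<1\}$, and $|\{u_0>0\}\cap B_R|\le\liminf_k|\{p_k>0\}\cap B_R|$ by Fatou's lemma. Hence
$$\GG_\Lambda(u_0,B_R)\le\GG_\Lambda(\phi,B_R)+\Lambda|\{\eta<1\}\cap B_R|,$$
and the last term can be made arbitrarily small.
\end{proof}

\section{The regular part of the free boundary}\label{s:reg}

\subsection{Known results on the one-phase problem}
Let $w\ge0$ be continuous. We say that $|\nabla w|=G$ on $\partial\{w>0\}$ \emph{in the viscosity sense} if the following holds. Whenever $\varphi\in C^2$ and $\varphi_+$ touches $w$ from below (resp.\ above) at a point $y\in\partial\{w>0\}$ with $\nabla\varphi(y)\ne0$, we have $|\nabla\varphi(y)|\le G(y)$ (resp.\ $|\nabla\varphi(y)|\ge G(y)$).

\begin{theo}[Alt-Caffarelli \cite{AC}, Weiss \cite{W}; see also \cite{V}]\label{t:minimizers}
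Let $w$ be a global minimizer of $\GG_\Lambda$. Then:
\begin{enumerate}[\rm(i)]
\item $|\nabla w|=\sqrt\Lambda$ on $\partial\{w>0\}$ in the viscosity sense.
\item There is a closed set $\Sigma(w)\subset\partial\{w>0\}$, which is empty if $d<d^\ast$ and has Hausdorff dimension at most $d-d^\ast$ otherwise, with the following property. For each $y\in\partial\{w>0\}\setminus\Sigma(w)$ there is a unit vector $\nu$ such that $w_{y,\rho}\to\sqrt\Lambda\,(x\cdot\nu)_+$ locally uniformly as $\rho\to0$.
\end{enumerate}
\end{theo}

\begin{theo}[De Silva {\cite[Theorem 1.1]{DeS}}]\label{t:desilva}
For each $s\in(0,1)$ there are $\bar\eps,\alpha\in(0,1)$, depending only on $d$ and $s$, with the following property. Let $w\ge0$ be continuous in $B_1$, with $0\in\partial\{w>0\}$. Suppose that $\Delta w=h$ in $\{w>0\}$ and that $|\nabla w|=G$ on $\partial\{w>0\}\cap B_1$ in the viscosity sense, where $h$ is continuous, $\|h\|_{L^\infty(B_1)}\le\bar\eps$, $G(0)=1$ and $[G]_{C^{0,s}(B_1)}\le\bar\eps$. If
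$$(x\cdot\nu-\bar\eps)_+\le w\le(x\cdot\nu+\bar\eps)_+\quad\text{in }B_1$$
for some unit vector $\nu$, then $\partial\{w>0\}\cap B_{1/2}$ is a $C^{1,\alpha}$ graph in the direction $\nu$.
\end{theo}

\subsection{Viscosity formulation and flat points}\label{sub:viscosity}
We fix the exponent $\alpha$ given by Theorem \ref{t:desilva} for $s=\min\{\beta,\sigma\}$; it does not depend on $\Omega$. We define $\Reg$ as the set of points of $\partial\Omega\cap D$ near which $\Omega$ is, after a rotation, the epigraph of a $C^{1,\alpha}$ function. This set is relatively open. We put $\Sing:=(\partial\Omega\cap D)\setminus\Reg$.

\begin{lemma}\label{l:viscosity}
We have $|\nabla u|=\sqrt{\Lambda(x)}$ on $\partial\Omega\cap D$ in the viscosity sense.
\end{lemma}
\begin{proof}
Suppose that $\varphi_+$ touches $u$ from below (above) at $x_0$, and let $u_0$ be a blow-up limit at $x_0$. Then $(\nabla\varphi(x_0)\cdot x)_+$ touches $u_0$ from below (above) at the origin. The claim follows from Proposition \ref{p:blow-up} and Theorem \ref{t:minimizers}\,(i).
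\end{proof}

\begin{lemma}[Flat points are regular]\label{l:flat}
For every compact set $K\subset D$ there are $\eps_1,r_1>0$ such that the following holds. If $x_0\in\partial\Omega\cap K$, $r\le r_1$, $|\nu|=1$ and
$$\big|u_{x_0,r}-\sqrt{\Lambda(x_0)}\,(x\cdot\nu)_+\big|\le\eps_1\quad\text{in }B_2,$$
then $x_0\in\Reg$.
\end{lemma}
\begin{proof}
Let $t:=2\eps_1/\kappa\le1$. If $x\in B_1$ and $x\cdot\nu\le-t$, then $\sup_{B_t(x)}u_{x_0,r}\le\eps_1<\kappa t$, so $u_{x_0,r}(x)=0$ by Proposition \ref{p:basic}\,(i). Hence $w:=u_{x_0,r}/\sqrt{\Lambda(x_0)}$ satisfies
$$(x\cdot\nu-C\eps_1)_+\le w\le(x\cdot\nu+C\eps_1)_+\quad\text{in }B_1.$$
Moreover, $|\Delta w|\le Cr$ in $\{w>0\}$. By Lemma \ref{l:viscosity}, $w$ satisfies the free boundary condition with $G(x)=\sqrt{\Lambda(x_0+rx)/\Lambda(x_0)}$. By Proposition \ref{p:lambda} and (c), the $C^{0,s}$ seminorm of $G$ on $\partial\{w>0\}\cap B_1$ is $O(r^s)$, uniformly in $x_0\in\partial\Omega\cap K$. We extend $G$ to $B_1$ with the same seminorm. For $\eps_1$ and $r_1$ small, Theorem \ref{t:desilva} applies, and the bounds on $w$ show that $\{w>0\}$ lies on exactly one side of the graph.
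\end{proof}

\subsection{Higher regularity}
We use the linear Schauder theory in a half-ball $B^+=B_\rho\cap\{y_d>0\}$. All regularity statements are local, up to the flat part $\Gamma$ of the boundary. Let $k\ge1$ and let $M=(M_{ij})$ be a uniformly elliptic matrix with $C^{k-1,\alpha}$ entries.
\begin{enumerate}[\rm(S1)]
\item Let $V\in C^2(B^+)\cap C(B^+\cup\Gamma)$ vanish on $\Gamma$ and solve $\sum M_{ij}\partial_{ij}V+h_0\partial_dV=h$, with $h_0,h\in C^{k-1,\alpha}$. Then $V\in C^{k+1,\alpha}$ (see \cite[Section 6.4]{GT}).
\item Let $\zeta\in C^{k,\alpha}$ be a weak solution of $\dive(M\nabla\zeta)=h$ in $B^+$, with $e_d\cdot M\nabla\zeta=h_0$ on $\Gamma$. Then the $C^{k,\alpha}$ norm of $\zeta$ in a smaller half-ball is controlled by $\|\zeta\|_{L^\infty}$, the ellipticity, and the $C^{k-1,\alpha}$ norms of $M$, $h$ and $h_0$ (see \cite[Sections 7 and 9]{ADN}).
\end{enumerate}

\begin{prop}\label{p:smooth}
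If $f,g,Q\in C^\infty(D)$, then $\Reg$ is locally the graph of a $C^\infty$ function.
\end{prop}
\begin{proof}
The functions $u$ and $v$ are smooth in $\Omega$, and $C^{1,\alpha}$ up to $\Reg$ by \cite[Section 8.11]{GT}. At a point $x_0\in\Reg$, the blow-up limit of $u$ is $(\nabla u(x_0)\cdot x)_+$. So Proposition \ref{p:blow-up}, Theorem \ref{t:minimizers}\,(i) and \eqref{e:lambda} give
\begin{equation}\label{e:classical}
|\nabla u|^2=\lambda Q\quad\text{and}\quad\nabla u=\lambda\nabla v\quad\text{on }\Reg.
\end{equation}
Assume that $0\in\Reg$ and $\partial_du(0)>0$. The map $x\mapsto y=(x',u(x))$ is a $C^{1,\alpha}$ diffeomorphism from a neighborhood of $0$ in $\overline\Omega$ onto some $B^+\cup\Gamma$. We write its inverse as $X(y)=(y',\psi(y))$, so that the free boundary is the graph of $\psi(\cdot,0)$. We set
$$V:=v\circ X\qquad\text{and}\qquad F(\xi):=\frac{1+|\xi'|^2}{2\xi_d}\quad\text{for }\xi_d>0.$$
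Since $\nabla u\circ X=(-\nabla'\psi,1)/\partial_d\psi$, the positive definite matrix $M_{ij}:=(\nabla y_i\cdot\nabla y_j)\circ X$ equals $\partial_d\psi\,D^2F(\nabla\psi)$. We have $\Delta y_i=0$ for $i<d$ and $\Delta y_d=-f$. So in the new variables the Laplacian is $\sum M_{ij}\partial_{ij}-f(X)\partial_d$. We apply it to $v$ and to $x_d$, and note that $\partial_dV=1/\lambda(X)>0$ on $\Gamma$ by \eqref{e:classical}. This gives
\begin{align}
&\textstyle\sum M_{ij}\partial_{ij}V-f(X)\partial_dV=-g(X)\ \text{ in }B^+,&&V=0\ \text{ on }\Gamma;\label{e:V}\\
&\dive\big(\nabla F(\nabla\psi)\big)=f(X)\ \text{ in }B^+,&&e_d\cdot\nabla F(\nabla\psi)=-\frac{Q(X)}{2\,\partial_dV}\ \text{ on }\Gamma,\label{e:psi}
\end{align}
where the last condition follows from \eqref{e:classical} and $e_d\cdot\nabla F(\nabla\psi)=-\frac12|\nabla u|^2\circ X$.

Suppose that $\psi\in C^{k,\alpha}$ for some $k\ge1$. By \eqref{e:V} and (S1), $V\in C^{k+1,\alpha}$. So both right-hand sides in \eqref{e:psi} are $C^{k,\alpha}$. For $i<d$, the difference quotients $t^{-1}(\psi(\cdot+te_i)-\psi)$ then solve problems as in (S2), with the matrices
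$$\int_0^1D^2F\big((1-\tau)\nabla\psi+\tau\nabla\psi(\cdot+te_i)\big)\,d\tau.$$
These matrices are uniformly elliptic, and they and the data are bounded in $C^{k-1,\alpha}$ as $t\to0$. Hence $\partial_i\psi\in C^{k,\alpha}$ for $i<d$. Solving the equation in \eqref{e:psi} for $\partial_{dd}\psi$, we obtain $\psi\in C^{k+1,\alpha}$. By induction, $\psi\in C^\infty$.
\end{proof}

\section{Dimension of the singular part}\label{s:sing}

Since Theorem \ref{t:minimizers} does not require homogeneity, one blow-up is enough for Federer's covering argument. Let $\HH^s_\infty$ denote the $s$-dimensional Hausdorff content. We recall from \cite[2.10.19]{F} that if $\HH^s(S)>0$, then
\begin{equation}\label{e:federer}
\limsup_{r\to0}r^{-s}\,\HH^s_\infty\big(S\cap B_r(x_0)\big)>0\quad\text{for some }x_0\in S.
\end{equation}

\begin{theo}\label{t:dimension}
If $d<d^\ast$, then $\Sing=\emptyset$. If $d\ge d^\ast$, then $\HH^s(\Sing)=0$ for every $s>d-d^\ast$.
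\end{theo}
\begin{proof}
Let $x_0\in\Sing$, let $u_0=\lim_ku_{x_0,r_k}$ be a blow-up limit, and let
$$S_k:=\{y\in B_1\ :\ x_0+r_ky\in\Sing\}.$$
By Proposition \ref{p:blow-up}, Theorem \ref{t:minimizers} applies to $u_0$. We claim that every open set $U\supset\Sigma(u_0)$ contains $S_k$ for large $k$.

Otherwise, along a subsequence, there are points $y_k\in S_k$ with $y_k\to y\notin\Sigma(u_0)$. Set $x_k:=x_0+r_ky_k$. Proposition \ref{p:basic}\,(i) at the points $x_k$ shows that $y\in\partial\{u_0>0\}$. Let $\eps_1$ be given by Lemma \ref{l:flat} for a compact neighborhood of $x_0$. By Theorem \ref{t:minimizers}\,(ii), there are $\rho>0$ and $\nu$ such that
$$\big|(u_0)_{y,\rho}-\sqrt{\Lambda(x_0)}\,(x\cdot\nu)_+\big|\le\eps_1/2\quad\text{in }B_2.$$
Now $u_{x_k,\rho r_k}\to(u_0)_{y,\rho}$ uniformly in $B_2$, and $\Lambda(x_k)\to\Lambda(x_0)$. By Lemma \ref{l:flat}, $x_k\in\Reg$ for large $k$. This contradiction proves the claim.

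If $d<d^\ast$, we can take $U=\emptyset$. Since $0\in S_k$, no singular point $x_0$ can exist. If $d\ge d^\ast$ and $s>d-d^\ast$, then $\HH^s(\Sigma(u_0))=0$, so we can choose $U$ with $\HH^s_\infty(U)$ arbitrarily small. Therefore
$$r_k^{-s}\,\HH^s_\infty\big(\Sing\cap B_{r_k}(x_0)\big)=\HH^s_\infty(S_k)\to0.$$
Every sequence $r_k\to0$ has a subsequence to which this argument applies. Thus \eqref{e:federer} fails for $S=\Sing$, and so $\HH^s(\Sing)=0$.
\end{proof}

\end{document}
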